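\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\def\rr{\mathbb{R}}
\def\cc{\mathbb{C}}
\def\zz{\mathbb{Z}}
\def\sph{\mathbb{S}}
\def\bb{\bar{\mathbb{B}}}
\def\p{\partial}
\def\n{\nabla}
\def\De{\Delta}
\def\vp{\varphi}
\def\<{\langle}
\def\>{\rangle}
\def\HH{\mathcal{H}}
\def\WW{\mathcal{W}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Morse index for the type-II partitioning problem]{Morse index for the type-II partitioning problem in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
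We estimate from below the Morse index of type-II stationary hypersurfaces in a Euclidean ball, that is, of minimal hypersurfaces with constant contact angle. First, for every angle and every dimension $n$, we show that such a hypersurface is totally geodesic as soon as its type-II index is at most $n$. This is sharp for $n=2$. Second, for surfaces of arbitrary genus, we bound the number of boundary components and the area by the index, with explicit constants. In particular, a non-flat free boundary minimal surface with $r$ boundary components has type-II index at least $r$. Third, we show that an embedded free boundary minimal surface of unconstrained index four is the critical catenoid or a sphere with three holes. The latter alternative is not excluded.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A hypersurface with boundary on $\sph^n$ may cut the closed unit ball $\bb^{n+1}\subset\rr^{n+1}$ into two parts. There are two classical ways of prescribing the size of these parts, see \cite{BS}.

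\smallskip

\noindent{\bf Type-I partitioning problem.} Minimize the area of the cut when the volumes of the two parts are given.

\noindent{\bf Type-II partitioning problem.} Minimize the area of the cut when the areas that the two parts occupy on $\sph^n$, the wetting areas, are given.

\smallskip

The stationary hypersurfaces of the second problem are minimal and meet $\sph^n$ at a constant angle $\theta\in(0,\pi)$. The case $\theta=\frac\pi2$ is that of free boundary minimal hypersurfaces. We write $\Ind(M)$ for the Morse index of such a hypersurface $M$ under variations that preserve the wetting area, and $\Ind_0(M)$ for the index of the same quadratic form without the constraint. Thus
\begin{equation}\label{two-ind}
\Ind_0(M)-1\le \Ind(M)\le \Ind_0(M).
\end{equation}
All hypersurfaces below are smooth, compact, connected and orientable, and $n\ge2$.

Guo-Xia \cite[Theorem 1.1]{GX} proved that $\Ind(M)=0$ forces $M$ to be a totally geodesic $n$-ball. The corresponding theorem for the type-I problem is due to Wang-Xia \cite{WX}. For $\theta=\frac\pi2$, Tran-Zhou \cite{TZ} showed that $\Ind(M)\le n$ is enough for the same conclusion; see also Devyver \cite{De} and Tran \cite{Tr1}. For a general angle, the estimate in \cite{TZ} is expressed through the number of non-negative eigenvalues of a matrix that depends on $M$.

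Our first result is that the full gap holds at every angle.

\begin{theorem}\label{thm1}
A type-II stationary immersed hypersurface $M$ in $\bb^{n+1}$ with $\Ind(M)\le n$ is a totally geodesic $n$-ball. More precisely, if $M$ is not totally geodesic, then $\Ind_0(M)\ge n+2$.
\end{theorem}

The critical catenoid has $\Ind_0=4$ by \cite{De, SZ, Tr1} and $\Ind=3$ by \cite{TZ}. So Theorem \ref{thm1} is optimal for $n=2$.

We next ask how the index of a surface grows with its complexity. Let $M$ have genus $g$ and $r$ boundary components. Ambrozio-Carlotto-Sharp \cite{ACS} and Sargent \cite{Sa} (for $\theta=\frac\pi2$) and Guo-Xia \cite{GX} (for all $\theta$) used the coordinates of harmonic one-forms, following Ros \cite{Ros}, to prove
\begin{equation}\label{old}
\Ind_0(M)\ge \tfrac13(2g+r-1).
\end{equation}
Other index estimates for capillary surfaces can be found in \cite{HS, Zhu} and \cite[Appendix C]{CPV}. For closed minimal surfaces, Caniato \cite{Ca} has recently bounded genus and area by the index using holomorphic test maps.

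In the ball we obtain a bound that depends on the boundary curves alone.

\begin{theorem}\label{thm2}
Let $x:M^2\to\bb^3$ be a type-II stationary immersed surface with contact angle $\theta$ and boundary components $\Gamma_1,\dots,\Gamma_r$. Let $L_i$ be the length of $\Gamma_i$ and let $K_i=\int_{\Gamma_i}h(T,T)\,ds$, where $h$ is the second fundamental form of $M$ and $T$ is the unit tangent of $\Gamma_i$. Then
\begin{equation}\label{count}
\Ind_0(M)\ge\sum_{i=1}^r m_i,\qquad m_i:=\#\{j\in\zz:\ |K_i+2\pi j\sin\theta|<L_i\}.
\end{equation}
Moreover, $m_i\ge1$ for every $i$.
\end{theorem}

Equality holds in \eqref{count} for all flat disks and for the critical catenoid.

\begin{corollary}\label{cor1}
Every type-II stationary immersed surface in $\bb^3$ satisfies
$$\Ind(M)+1\ge\Ind_0(M)\ge\max\left\{r,\ \frac{|M|}{\pi\sin^2\theta}\right\}.$$
\end{corollary}

In the free boundary case we gain one more direction.

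\begin{theorem}\label{thm3}
Let $x:M^2\to\bb^3$ be an immersed free boundary minimal surface which is not totally geodesic. Then $\Ind_0(M)\ge r+1$. In particular, $\Ind(M)\ge r$.
\end{theorem}

These bounds raise the coefficient of $r$ in \eqref{old} from $\frac13$ to $1$. Unlike \eqref{old}, they do not grow with the genus.

Finally, we turn to the borderline case of Theorem \ref{thm1}. Urbano \cite{Ur} characterized the Clifford torus in $\sph^3$ by its index. It is an open question whether the critical catenoid is likewise the only free boundary minimal surface in $\bb^3$ with $\Ind_0=4$, see \cite[Open question 6]{Li} and \cite{KoS}. This is true among annuli, and an embedded surface of index four has genus zero; see \cite{De, Tr1}. For such a surface, \eqref{old} gives $r\le13$. Theorem \ref{thm3} leaves a single topological type to be decided.

\begin{theorem}\label{thm4}
Let $M\subset\bb^3$ be an embedded free boundary minimal surface with $\Ind(M)\le3$, or more generally with $\Ind_0(M)\le4$. Then $M$ is an equatorial disk, or the critical catenoid, or it has $g=0$ and $r=3$. If $M=-M$, only the first two cases occur.
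\end{theorem}

We expect that the third case never occurs, but we have not been able to prove this. The three-holed spheres with prismatic symmetry have $\Ind_0=6$, by Karpukhin-Schulz \cite{KS}; see also Tran \cite{Tr2}.

The paper is arranged as follows. Section \ref{sec2} fixes notation and collects some identities. In Section \ref{sec3} we prove Theorem \ref{thm1} with the test functions \eqref{test}. In Section \ref{sec4} we construct test functions by solving a $\bar\p$-equation, and prove Theorem \ref{thm2}, Corollary \ref{cor1} and Theorem \ref{thm3}. Theorem \ref{thm4} is proved in Section \ref{sec5}. Appendix \ref{app} contains the dimension count needed in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

We follow the conventions of \cite{GX}. Let $x:M^n\to\bb^{n+1}$ be a minimal immersion with $x^{-1}(\sph^n)=\p M$ and constant contact angle $\theta$. Let $\nu$ be its unit normal, $S=d\nu$ its shape operator, and $h(X,Y)=\<SX,Y\>$. Let $\mu$ be the outward unit conormal of $\p M$ in $M$, and $\bar\nu$ the unit normal of $\p M$ in $\sph^n$. Along $\p M$,
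\begin{equation}\label{frame}
x=\sin\theta\,\mu-\cos\theta\,\nu,\qquad \bar\nu=\cos\theta\,\mu+\sin\theta\,\nu.
\end{equation}
For $a\in\rr^{n+1}$ we write $x_a=\<x,a\>$, $\nu_a=\<\nu,a\>$, and so on, and $a^\top$ for the part of $a$ tangent to $M$. The support function is $\zeta=\<x,\nu\>$. It satisfies $\n\zeta=Sx^\top$ and equals $-\cos\theta$ on $\p M$. It follows that $\mu$ is a principal direction. We usually omit the measures in integrals.

Set
$$J=\De+|h|^2,\qquad q=\frac1{\sin\theta}+\cot\theta\,h(\mu,\mu).$$
By \cite[Section 2]{GX}, the normal speeds of the wetting-area-preserving variations are the functions $\vp$ with $\int_{\p M}\vp=0$, and the second variation of area is $Q(\vp,\vp)$, where
\begin{equation}\label{Q}
\begin{aligned}
Q(\vp,\psi)&=\int_M\big(\<\n\vp,\n\psi\>-|h|^2\vp\psi\big)-\int_{\p M}q\vp\psi\\
&=-\int_M\vp J\psi+\int_{\p M}\vp(\n_\mu\psi-q\psi).
\end{aligned}
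\end{equation}

\begin{defi}
$\Ind_0(M)$ is the largest dimension of a subspace of $C^\infty(M)$ on which $Q$ is negative definite. $\Ind(M)$ is the largest dimension of such a subspace inside $\{\vp:\int_{\p M}\vp=0\}$.
\end{defi}

The constraint has codimension one, which gives \eqref{two-ind}. We extend $Q$ to complex-valued functions as a Hermitian form. Its index over $\cc$ is again $\Ind_0(M)$.

We shall use the standard formulas
\begin{equation}\label{std}
\De x_a=0,\qquad \dv x^\top=n,\qquad \n\nu_a=Sa^\top,\qquad J\nu_a=J\zeta=0.
\end{equation}

\begin{prop}\label{prop-int}
For every $a\in\rr^{n+1}$ and every affine function $\ell$,
$$\sin\theta\int_{\p M}\ell=n\int_M\ell,\qquad \int_Mx_a=\int_M\zeta\nu_a=-\cos\theta\int_M\nu_a.$$
\end{prop}

\begin{proof}
Since $x_a$ is harmonic and $|x|^2-1$ vanishes on $\p M$,
$$\int_M(x_a-\zeta\nu_a)=\int_M\<a^\top,x^\top\>=\frac12\int_M\<\n x_a,\n(|x|^2-1)\>=0.$$
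Integrating $\dv(\ell x^\top)$ now gives the first formula.

Next, $\int_{\p M}\mu_a=\int_M\De x_a=0$. Integrating $\dv(\nu_ax^\top-\zeta a^\top)=n\nu_a$ therefore gives $\sin\theta\int_{\p M}\nu_a=n\int_M\nu_a$. By \eqref{frame},
$$n\int_Mx_a=\sin\theta\int_{\p M}x_a=-\sin\theta\cos\theta\int_{\p M}\nu_a=-n\cos\theta\int_M\nu_a.$$
\end{proof}

\section{Uniqueness for hypersurfaces of index at most \texorpdfstring{$n$}{n}}\label{sec3}

For $(a_0,a)\in\rr\times\rr^{n+1}$ define
$$\ell=a_0+x_a,\qquad \ell^*=a_0\zeta+\nu_a.$$
By \eqref{std}, $J\ell=|h|^2\ell$ and $J\ell^*=0$. The next proof uses two auxiliary functions. The first is, for $a_0=0$, a multiple of the test function of Guo-Xia \cite{GX}. The second is, up to sign, the normal component of the conformal Killing field used by Wang-Xia \cite{WX}.

\begin{prop}\label{prop-two}
We have
\begin{align}
Q(\ell,\ \ell+\cos\theta\,\ell^*)&=-\int_M|h|^2\ell^2-n\int_M(a_0^2-\cos\theta\,a_0\nu_a),\label{id1}\\
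Q(\ell^*,\ \ell^*+\cos\theta\,\ell)&=-n\int_M(\nu_a^2-\cos\theta\,a_0\nu_a).\label{id2}
\end{align}
\end{prop}

\begin{proof}
Let $\psi_1=\ell+\cos\theta\,\ell^*$. Then $J\psi_1=|h|^2\ell$. On $\p M$, \eqref{frame} gives
$$\psi_1=\sin\theta\,(a_0\sin\theta+\mu_a),\qquad \n_\mu\psi_1=\mu_a+\cos\theta\,h(\mu,\mu)(a_0\sin\theta+\mu_a).$$
Hence $\n_\mu\psi_1-q\psi_1=-a_0\sin\theta$. Now \eqref{id1} follows from \eqref{Q} and Proposition \ref{prop-int}.

Let $\psi_2=\frac12(1+|x|^2)\nu_a-\zeta x_a$. By \eqref{std},
$$J\psi_2=n\nu_a+2h(x^\top,a^\top)-2h(x^\top,a^\top)=n\nu_a.$$
On $\p M$ we have $\psi_2=\nu_a+\cos\theta\,x_a=\sin\theta\,\bar\nu_a$ and
$$\n_\mu\psi_2=\sin\theta\,\nu_a+\cos\theta\,\mu_a+h(\mu,\mu)(\mu_a-\sin\theta\,x_a)=\big(1+\cos\theta\,h(\mu,\mu)\big)\bar\nu_a=q\psi_2.$$
The functions $\psi_2$ and $\ell^*+\cos\theta\,\ell$ agree on $\p M$, and $J\ell^*=0$. Therefore
$$Q(\ell^*,\ell^*+\cos\theta\,\ell)=Q(\ell^*,\psi_2)=-n\int_M\ell^*\nu_a.$$
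Proposition \ref{prop-int} turns this into \eqref{id2}.
\end{proof}

We now take the combination of $\ell$ and $\ell^*$ for which the unknown quantity $Q(\ell,\ell^*)$ drops out.

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Define
\begin{equation}\label{test}
\vp=\ell+\tau\ell^*,\qquad \tau=\frac{\cos\theta}{1+\sin\theta}.
\end{equation}
The number $\tau$ satisfies $2\tau=(1+\tau^2)\cos\theta$. So adding $\tau^2$ times \eqref{id2} to \eqref{id1} produces $Q(\vp,\vp)$ on the left and completes a square on the right:
\begin{equation}\label{square}
Q(\vp,\vp)=-\int_M|h|^2\ell^2-n\int_M(a_0-\tau\nu_a)^2.
\end{equation}

Assume that the open set $\{h\neq0\}$ is not empty. Its image lies in no hyperplane, so $\int_M|h|^2\ell^2>0$ whenever $(a_0,a)\ne0$. By \eqref{square}, the functions \eqref{test} form an $(n+2)$-dimensional space on which $Q$ is negative definite. Thus $\Ind_0(M)\ge n+2$ and $\Ind(M)\ge n+1$.

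If instead $h\equiv0$, then $x$ is a covering of a flat $n$-ball, hence a diffeomorphism onto it.
\end{proof}

\section{Morse index estimates for surfaces}\label{sec4}

From now on $n=2$. We orient $M$ and regard it as a Riemann surface. Let $T$ be the unit tangent of $\p M$ for which $(\mu,T)$ is positively oriented. A prime denotes the derivative with respect to arclength $s$ in the direction $T$. Put
$$\kappa=h(T,T)=-h(\mu,\mu).$$
Since $x'=T$ and $\nu'=\kappa T$, \eqref{frame} gives $\mu'=\kappa_gT$, where
\begin{equation}\label{kg}
\kappa_g=\frac{1+\kappa\cos\theta}{\sin\theta},\qquad\hbox{while}\qquad q=\frac{1-\kappa\cos\theta}{\sin\theta}.
\end{equation}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the Hermitian $L^2$ product and norm on $\p M$, or on one of its components.

\subsection{Test functions from holomorphic one-forms}

The shape operator of a minimal surface anticommutes with the complex structure. Hence, if $\eta$ is a $(1,0)$-form, then $\eta\circ S$ is a $(0,1)$-form. Let $\WW$ be the complex vector space of pairs $(u,\eta)$, smooth up to the boundary, in which $u$ is a complex function and $\eta$ is a $(1,0)$-form satisfying
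\begin{equation}\label{system}
\bar\p\eta=0,\qquad \bar\p u=\tfrac12\,\eta\circ S.
\end{equation}
Examples are $(1,0)$ and $(\nu_a,2\p x_a)$. The system is a form of the Dirac equation in the spinor representation of minimal surfaces \cite{KuS}, but we shall not need this.

In the proof of \eqref{old}, each one-form gives three test functions and only the sum of their second variations is controlled. This is the origin of the factor $\frac13$. Here each solution gives the single test function $u$.

We encode the boundary values of $(u,\eta)$ in the map $\Psi=(\psi_+,\psi_-):\p M\to\cc^2$ given by
\begin{equation}\label{Psi}
\psi_+=\cos\tfrac\theta2\;u-\sin\tfrac\theta2\;\eta(\mu),\qquad \psi_-=\sin\tfrac\theta2\;u+\cos\tfrac\theta2\;\eta(\mu).
\end{equation}
On such maps we consider the self-adjoint operator
\begin{equation}\label{D}
D=D_+\oplus D_-,\qquad D_\pm=-i\frac{d}{ds}+\frac{\pm\kappa-1}{\sin\theta}.
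\end{equation}

\begin{prop}\label{prop-key}
Every $(u,\eta)\in\WW$ satisfies $Q(u,u)\le(D\Psi,\Psi)$.
\end{prop}

\begin{proof}
In a local positively oriented orthonormal frame $\{e_1,e_2\}$ set
$$\beta=h_{11}+ih_{12},\qquad w=\eta(e_1),\qquad f=(\n_{e_1}\eta)(e_1).$$
A rotation of the frame by an angle $t$ multiplies these by $e^{-2it}$, $e^{it}$ and $e^{2it}$ respectively, so the interior integrands below are globally defined. We have $|h|^2=2|\beta|^2$, and the Gauss curvature is $-|\beta|^2$. The second equation in \eqref{system} reads
\begin{equation}\label{CR}
(e_1+ie_2)u=\beta w.
\end{equation}
Since $\eta$ is closed and of type $(1,0)$, we have $\eta(e_2)=iw$ and $(\n_{e_2}\eta)(e_1)=if$. At a point where the covariant derivative of the frame vanishes, this gives $(e_1-ie_2)w=2f$. At the same point $(e_1-ie_2)\beta=0$, by the Codazzi equations and minimality. Applying $e_1-ie_2$ to \eqref{CR}, we get
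\begin{equation}\label{Lap}
\De u=2\beta f.
\end{equation}
Along $\p M$ we take $(e_1,e_2)=(\mu,T)$. There
\begin{equation}\label{bdy}
\beta=-\kappa,\qquad \n_\mu u=-\kappa w-iu',\qquad w'=if+i\kappa_gw.
\end{equation}

Let $I=\int_M|\beta|^2|w|^2$. We compute it in three ways. First, \eqref{CR} and Stokes' theorem for the form $\im(\bar u\,du)$ give
\begin{equation}\label{I1}
\int_M|\n u|^2=I+\int_{\p M}\im(\bar uu').
\end{equation}
Second, we integrate the left side of \eqref{I1} by parts and use \eqref{Lap} and \eqref{bdy}. This yields
\begin{equation}\label{I2}
I=-2\re\int_M\bar u\beta f-\int_{\p M}\kappa\re(\bar uw).
\end{equation}
Third, Bochner's formula for the harmonic form $\re\eta$ is $\frac12\De|w|^2=2|f|^2-|\beta|^2|w|^2$. By \eqref{bdy}, $\frac12\n_\mu|w|^2=\re(\bar wf)=\im(\bar ww')-\kappa_g|w|^2$ on $\p M$. So
\begin{equation}\label{I3}
I=2\int_M|f|^2-\int_{\p M}\big(\im(\bar ww')-\kappa_g|w|^2\big).
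\end{equation}

In \eqref{I1} we replace $I$ by twice the right side of \eqref{I2} minus the right side of \eqref{I3}. The interior terms of $Q$ then form a square:
\begin{align*}
Q(u,u)={}&-2\int_M|f+\bar\beta u|^2\\
&+\int_{\p M}\Big(\im(\bar uu'+\bar ww')-q|u|^2-\kappa_g|w|^2-2\kappa\re(\bar uw)\Big).
\end{align*}
The substitution \eqref{Psi} is a constant rotation of $(u,w)$, and
$$|\psi_+|^2-|\psi_-|^2=\cos\theta\,(|u|^2-|w|^2)-2\sin\theta\re(\bar uw).$$
By \eqref{kg}, the boundary integral above equals $(D\Psi,\Psi)$.
\end{proof}

We now need solutions whose boundary values lie in the negative spectral subspace of $D$. For $\Lambda\ge0$, let $\HH_\Lambda\subset L^2(\p M;\cc^2)$ be the closed span of the eigenfunctions of $D$ with eigenvalue less than $\Lambda$. Let $N_\Lambda$ be the codimension of $\HH_0$ in $\HH_\Lambda$, which is finite, and let
$$\WW_\Lambda=\{(u,\eta)\in\WW:\ \Psi\in\HH_\Lambda\}.$$

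\begin{prop}\label{prop-RR}
The map $(u,\eta)\mapsto\Psi$ is injective on $\WW$. For every $\Lambda\ge0$,
$$\dim_\cc\WW_\Lambda\ge N_\Lambda+\sum_{i=1}^rm_i.$$
\end{prop}

This is an application of the Riemann-Roch theorem, given in Appendix \ref{app}.

\subsection{General contact angle}

On a component $\Gamma_i$ consider the scalar operator
$$A=-i\frac d{ds}+\frac\kappa{\sin\theta}.$$
Its eigenvalues are simple and equal to $(K_i+2\pi j\sin\theta)/(L_i\sin\theta)$, $j\in\zz$. Thus $m_i$ is the number of eigenvalues of $A$ of absolute value less than $1/\sin\theta$.

By \eqref{frame}, the orthonormal frame $\{x,\bar\nu,T\}$ satisfies
$$\bar\nu'=\bar\kappa T,\qquad T'=-x-\bar\kappa\bar\nu,\qquad\hbox{where }\ \bar\kappa=\frac{\kappa+\cos\theta}{\sin\theta}.$$
Hence the $\cc^3$-valued function $z=\bar\nu+iT$ satisfies
\begin{equation}\label{Az}
Az=-x-\cot\theta\,z.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
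Let $(u,\eta)\in\WW_0$ be non-zero. Then $\Psi\neq0$ by Proposition \ref{prop-RR}, and so $Q(u,u)\le(D\Psi,\Psi)<0$ by Proposition \ref{prop-key}. In particular $(u,\eta)\mapsto u$ is injective on $\WW_0$, and
$$\Ind_0(M)\ge\dim_\cc\WW_0\ge\sum_im_i.$$
By \eqref{Az},
$$|Az|^2=1+2\cot^2\theta<\frac2{\sin^2\theta}=\frac{|z|^2}{\sin^2\theta}.$$
So on each $\Gamma_i$ the operator $A$ has an eigenvalue of absolute value less than $1/\sin\theta$. That is, $m_i\ge1$.
\end{proof}

For a flat disk, $K_1=0$ and $L_1=2\pi\sin\theta$, so $m_1=1=\Ind_0$. For the critical catenoid, $L_i=2\pi\tanh t_0$ and $|K_i|=2\pi/\cosh t_0$, where $t_0\tanh t_0=1$. Since $\sinh t_0>1$, we get $m_1=m_2=2$. These are the cases of equality mentioned in the introduction.

\begin{proof}[\bf Proof of Corollary \ref{cor1}]
The bound by $r$ is immediate. The number $m_i$ counts the integers in an open interval of length $L_i/(\pi\sin\theta)$. Hence
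$$2m_i\ge m_i+1\ge \frac{L_i}{\pi\sin\theta}.$$
We sum over $i$ and use $\sin\theta\,|\p M|=2|M|$, which is Proposition \ref{prop-int} with $\ell=1$.
\end{proof}

\subsection{The free boundary case}

In this subsection $\theta=\frac\pi2$ and $M$ is not totally geodesic. Then $\kappa\not\equiv0$ on each $\Gamma_i$, since otherwise the holomorphic Hopf differential would vanish along $\Gamma_i$ and hence on $M$. On $\p M$ we have $\zeta=0$ and $\n_\mu\zeta=-\kappa$. So
\begin{equation}\label{Qzeta}
Q(u,\zeta)=-\int_{\p M}\kappa u\quad\hbox{for all }u,\qquad Q(\zeta,\zeta)=0.
\end{equation}

\begin{prop}\label{prop-plus}
Suppose that $Q$ is negative definite on a $d$-dimensional complex space $\mathcal U$ of functions, each of which satisfies $\int_{\p M}\kappa u=0$. Then $\Ind_0(M)\ge d+1$.
\end{prop}

\begin{proof}
By \eqref{Qzeta}, $\zeta$ is $Q$-orthogonal to $\mathcal U$, and there is a function $\psi$ with $Q(\psi,\zeta)=-1$. After subtracting an element of $\mathcal U$, we may assume that $\psi$ is $Q$-orthogonal to $\mathcal U$ as well. For small $t>0$ we have $Q(\zeta+t\psi,\zeta+t\psi)=-2t+t^2Q(\psi,\psi)<0$. So $Q$ is negative definite on $\mathcal U\oplus\cc(\zeta+t\psi)$.
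\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
By Theorem \ref{thm2}, we may assume that $m_i=1$ for all $i$. We show that the constraint in Proposition \ref{prop-plus} can then be imposed without losing a dimension. Let $k=\frac1{\sqrt2}(\kappa,\kappa)$, so that $(\Psi,k)=\int_{\p M}\kappa u$.

\smallskip

{\bf Step 1.} Fix a component $\Gamma_i$. Choose an orthonormal basis $\{a_1,a_2,e\}$ of $\rr^3$ such that $\int_{\Gamma_i}x$ is a multiple of $e$. By \eqref{Az}, the components $z_a=\bar\nu_a+iT_a$ of $z$ satisfy $Az_a=-x_a$. Also $|z_a|^2=1-x_a^2$ when $|a|=1$. Since $\kappa=A1$,
$$(z_{a_j},\kappa)=-\int_{\Gamma_i}x_{a_j}=0\quad(j=1,2),\qquad \sum_{j=1}^2\big(\|Az_{a_j}\|^2-\|z_{a_j}\|^2\big)=-2\int_{\Gamma_i}x_e^2.$$
The last quantity is negative, since otherwise $x(\Gamma_i)$ would lie on a great circle and $\kappa$ would vanish on $\Gamma_i$. Thus there is a function $y_i$ on $\Gamma_i$ with
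\begin{equation}\label{y}
(y_i,\kappa)=0,\qquad\|Ay_i\|<\|y_i\|.
\end{equation}

\smallskip

{\bf Step 2.} Choose $\rho\in(0,1)$ so close to $1$ that, on every $\Gamma_i$, we have $\|Ay_i\|<\rho\|y_i\|$ and $A$ has no eigenvalue $\lambda$ with $\rho\le|\lambda|<1$. Put $D_\rho=D+1-\rho$. Its first component is $A-\rho$, and complex conjugation turns its second component into $-(A+\rho)$. Hence $D_\rho$ is invertible, and its negative spectral subspace is still $\HH_0$. Since $\kappa$ is real,
\begin{equation}\label{res}
(D_\rho^{-1}k,k)=\tfrac12\big((A-\rho)^{-1}\kappa,\kappa\big)-\tfrac12\big((A+\rho)^{-1}\kappa,\kappa\big)=\rho\,\big((A^2-\rho^2)^{-1}\kappa,\kappa\big).
\end{equation}

We claim that this number is positive. On $\Gamma_i$, the Hermitian form of $A^2-\rho^2$ is non-degenerate, has index $m_i=1$, and is negative on $y_i$. It is therefore positive definite on the orthogonal complement of $y_i$ with respect to this form. By \eqref{y}, that complement contains the non-zero function $(A^2-\rho^2)^{-1}\kappa$. So each $\Gamma_i$ contributes a positive amount to \eqref{res}, which proves the claim.

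\smallskip

{\bf Step 3.} Let $k_\Lambda$ be the orthogonal projection of $k$ to $\HH_\Lambda$, and let $\Phi=D_\rho^{-1}k_\Lambda\in\HH_\Lambda$. As $\Lambda\to\infty$, the number $(D_\rho\Phi,\Phi)$ tends to \eqref{res}. We fix $\Lambda$ with $(D_\rho\Phi,\Phi)>0$. Then $\Phi\notin\HH_0$, so $\HH_0\oplus\cc\Phi$ has codimension $N_\Lambda-1$ in $\HH_\Lambda$. By Proposition \ref{prop-RR}, the space
$$\WW'=\{(u,\eta)\in\WW_\Lambda:\ \Psi\in\HH_0\oplus\cc\Phi,\ (\Psi,k)=0\}$$
has dimension at least $(N_\Lambda+r)-(N_\Lambda-1)-1=r$.

Take a non-zero element of $\WW'$ and write $\Psi=\Psi_0+t\Phi$ with $\Psi_0\in\HH_0$. We have $(\Psi,D_\rho\Phi)=(\Psi,k_\Lambda)=(\Psi,k)=0$. Expanding $\Psi_0=\Psi-t\Phi$ and using Proposition \ref{prop-key}, we find
$$Q(u,u)\le(D\Psi,\Psi)\le(D_\rho\Psi,\Psi)=(D_\rho\Psi_0,\Psi_0)-|t|^2(D_\rho\Phi,\Phi)<0.$$
Thus the functions $u$ arising from $\WW'$ satisfy the hypothesis of Proposition \ref{prop-plus} with $d\ge r$. This gives $\Ind_0(M)\ge r+1$, and then $\Ind(M)\ge r$ by \eqref{two-ind}.
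\end{proof}

\section{Topological restriction on surfaces of index four}\label{sec5}

\begin{proof}[\bf Proof of Theorem \ref{thm4}]
By \eqref{two-ind}, either hypothesis gives $\Ind_0(M)\le4$. Assume that $M$ is not an equatorial disk. Then $r\le3$ by Theorem \ref{thm3}. The first two steps below show that $g=0$. This fact is known, see \cite{De, Tr1}, and we include the short argument.

\smallskip

{\bf Step 1.} By \eqref{id2}, $Q(\nu_a,\nu_a)=-2\int_M\nu_a^2$. This is negative for $a\ne0$. Indeed, $\nu_a\equiv0$ would make $a$ a tangent vector in the kernel of the traceless operator $S$ at every point, so that $S\equiv0$. Since $J\nu_a=0$, each $\nu_a$ is $Q$-orthogonal to all functions that vanish on $\p M$, including $\zeta$.

The function $\zeta$ is a Dirichlet eigenfunction of $-J$ with eigenvalue $0$. Suppose that $0$ is not the lowest Dirichlet eigenvalue, and let $\psi$ be a first eigenfunction. Then $\psi$ and the $\nu_a$ span a four-dimensional space on which $Q$ is negative definite, and this space is $Q$-orthogonal to $\zeta$. By \eqref{Qzeta} and Proposition \ref{prop-plus}, $\Ind_0(M)\ge5$, a contradiction. So $\zeta$ is a first eigenfunction, and we may choose $\nu$ so that $\zeta>0$ in the interior of $M$. In particular $0\notin M$.

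\smallskip

{\bf Step 2.} The connected embedded surface $M$ separates the ball into two regions, and $\nu$ points into the same one everywhere. Since $\zeta>0$, a radius of the open ball enters that region each time it meets $M$. Hence it meets $M$ at most once. Radial projection therefore embeds the interior of $M$ in $\sph^2$, and $g=0$.

\smallskip

{\bf Step 3.} Every free boundary minimal disk in $\bb^3$ is equatorial, by Nitsche \cite{Ni}, so $r\ne1$. Every embedded free boundary minimal annulus in $\bb^3$ is congruent to the critical catenoid, by Parise-Zhu \cite[Theorem 1.1]{PZ}; for annuli of index four, which is all we need, this goes back to \cite{De, Tr1}. The remaining case is $r=3$.

Finally, suppose $M=-M$. Since $0\notin M$, the antipodal map acts freely on $M$. So $\chi(M)=2-r$ is even, and $r\neq3$.
\end{proof}

\appendix

\section{The Riemann-Roch count}\label{app}

Here we prove Proposition \ref{prop-RR}. The condition $\Psi\in\HH_\Lambda$ is a spectral boundary condition of the kind introduced by Atiyah-Patodi-Singer \cite{APS}. We reduce it to a problem on a closed surface by attaching disks. The use of the Riemann-Roch theorem to produce unstable variations of minimal surfaces is classical, see for instance Micallef-Moore \cite{MM}.

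\begin{proof}[\bf Proof of Proposition \ref{prop-RR}]
\

{\bf Step 1.} In analytic coordinates that flatten $\sph^2$, the surface near a boundary point is a graph over a half-disk. The graph function solves an analytic elliptic equation with an analytic oblique boundary condition, so it is real analytic up to the boundary \cite[Section 6.8]{Mo}. Hence $x$ extends to a minimal immersion of a slightly larger surface $M'$, in which $\p M$ is a real analytic curve.

On $M'$, the solutions of \eqref{system} are the holomorphic sections of a holomorphic vector bundle $E$ of rank two. Indeed, let $\xi$ be a local holomorphic coordinate and let $u_0$ be a local solution of $\bar\p u_0=\frac12d\xi\circ S$. It is real analytic, and the local solutions of \eqref{system} are exactly the combinations of $(1,0)$ and $(u_0,d\xi)$ with holomorphic coefficients. The map
$$(u_1,\eta_1)\wedge(u_2,\eta_2)\mapsto u_1\eta_2-u_2\eta_1$$
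identifies $\det E$ with the canonical bundle. A holomorphic section over $M$ that vanishes on $\p M$ is zero. This proves the injectivity statement.

\smallskip

{\bf Step 2.} Fix $\Gamma_i$ and put $\xi_i=e^{-2\pi\sqrt{-1}\,s/L_i}$ along it. On $\Gamma_i$, the operator $D_\pm$ has the simple eigenvalues
$$\lambda^\pm_j=\frac1{L_i}\Big(2\pi j+\frac{\pm K_i-L_i}{\sin\theta}\Big),\qquad j\in\zz,$$
with eigenfunctions
$$\phi^\pm_j(s)=\exp\left(\sqrt{-1}\int_0^s\Big(\lambda_j^\pm-\frac{\pm\kappa-1}{\sin\theta}\Big)\right).$$
These functions are real analytic, $\phi_j^\pm$ has winding number $j$, and $\phi^\pm_{j-1}=\xi_i\phi^\pm_j$. Let $j_i^\pm$ be the largest $j$ with $\lambda_j^\pm<\Lambda$. Then $\Psi\in\HH_\Lambda$ provided that, on each $\Gamma_i$,
\begin{equation}\label{glue}
\psi_\pm=\phi^\pm_{j_i^\pm}\,F_\pm(\xi_i)
\end{equation}
with $F_\pm$ holomorphic on the closed unit disk.

For $\Lambda=0$, the integers counted by $m_i$ are those with $-j_i^-\le j\le j_i^+$. Each eigenvalue of $D$ in $[0,\Lambda)$ raises one of the $j_i^\pm$ by one. Hence, for every $\Lambda\ge0$,
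\begin{equation}\label{sum}
\sum_{i=1}^r(1+j_i^++j_i^-)=N_\Lambda+\sum_{i=1}^rm_i.
\end{equation}

\smallskip

{\bf Step 3.} By analyticity, $\xi_i$ extends to a holomorphic coordinate near $\Gamma_i$, in which $M$ is given by $|\xi_i|\ge1$. Attaching the disks $|\xi_i|\le1$, we obtain a closed Riemann surface $\hat M$ of genus $g$.

Equations \eqref{Psi} and \eqref{glue} identify $E|_{\Gamma_i}$ with the trivial bundle $\cc^2$, with fiber coordinates $(F_+,F_-)$. This identification is real analytic, so it extends holomorphically to a neighborhood of $\Gamma_i$. We use it to glue $E$ to the trivial bundles over the disks. The result is a holomorphic bundle $\hat E$ over $\hat M$, and restriction to $M$ embeds $H^0(\hat M,\hat E)$ in $\WW_\Lambda$.

A section of $\det\hat E$ consists of a $(1,0)$-form $\omega$ on $M$ and a function $F$ on each disk, related along $\Gamma_i$ by
$$\omega(\mu)=\phi^+_{j_i^+}\phi^-_{j_i^-}F.$$
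For the canonical bundle of $\hat M$ the corresponding relation is $\omega=F\,d\xi_i$, that is, $\omega(\mu)=-\frac{2\pi}{L_i}\xi_iF$. The two transition functions have winding numbers $j_i^++j_i^-$ and $-1$ respectively. Raising the winding number by one amounts to allowing a pole at $\xi_i=0$, and so raises the degree by one. Therefore
$$\deg\hat E=2g-2+\sum_{i=1}^r(1+j_i^++j_i^-).$$
The Riemann-Roch theorem for a bundle of rank two gives
$$\dim_\cc H^0(\hat M,\hat E)\ge\deg\hat E+2(1-g)=\sum_{i=1}^r(1+j_i^++j_i^-).$$
Together with \eqref{sum}, this proves the proposition.
\end{proof}

\end{document}
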